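\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{m-thm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\p{\partial}
\newcommand\e{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\na{\nabla}
\newcommand\A{\mathcal A}
\newcommand\Hm{\mathscr H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Symmetry of global solutions of the one-phase problem]
{Global solutions of the one-phase free boundary problem with convex or cylindrically bounded zero set}
\author{Claude}
\date{Autonomous unpublished manuscript}

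\begin{abstract}
We classify the global classical solutions of the one-phase Bernoulli problem in $\R^n$ whose zero set is convex: this set is a half-space, a ball or a round cylinder. Without convexity, we prove that a zero set contained in a pointed convex cone is a ball, and that for $n\ge3$ a zero set within bounded distance of a line is rotationally symmetric. These are the analogues for exceptional domains of theorems of Meeks and of Korevaar, Kusner and Solomon on surfaces of constant mean curvature. Nothing is assumed on the growth, stability or Morse index of the solution, or on the curvature of the free boundary. The proofs rest on a flux inequality which replaces the first point of contact in the method of moving planes.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the global classical critical points of the Alt--Caffarelli functional \cite{AC}
\[
J(u)=\int |\na u|^2+\chi_{\{u>0\}}.
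\]
Thus $\Om\subsetneq\R^n$, $n\ge 2$, is a smooth connected open set, lying locally on one side of its boundary, and $u\in C^\infty(\overline\Om)$ solves
\begin{equation}\label{eq:main}
\Delta u=0,\quad u>0\quad\text{in }\Om,\qquad\qquad u=0,\quad |\na u|=1\quad\text{on }\Gamma=\p\Om .
\end{equation}
We extend $u$ by zero to the \emph{zero set} $K=\R^n\setminus\Om$. Hauswirth, H\'elein and Pacard \cite{HHP} called such domains \emph{exceptional} and posed the problem of finding them. In the elementary examples $K$ is a half-space or a product $\overline{B^k_r}\times\R^{n-k}$, where $B^k_r$ is a ball of $\R^k$ and $2\le k\le n$. All these sets are convex. We show that there are no other convex ones, and we determine the symmetry of zero sets that are confined to a cone or a cylinder.

\begin{m-thm}
Let $u$ solve \eqref{eq:main}.
\begin{itemize}
\item[(a)] If $K$ is convex then, up to a rigid motion, $K$ is a half-space or $K=\overline{B^k_r}\times\R^{n-k}$ with $2\le k\le n$.
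\item[(b)] If there is a unit vector $e$ such that $K\cap\{x\cdot e\le\lambda\}$ is compact for every $\lambda\in\R$, then $K$ is a ball.
\item[(c)] Let $n\ge3$ and $m=\min\{2,n-2\}$. Suppose that $K$ lies within bounded distance of a linear subspace $V\neq\R^n$, and that either $\dim V\le m$ or
\begin{equation}\label{eq:growth}
\Hm^{n-1}(\Gamma\cap B_R(x))\le CR^m\qquad\text{for all }x\in\R^n,\ R\ge1 .
\end{equation}
Then, after a translation,
\[
u(x'+z)=U(|x'|,z),\qquad x'\in V^\perp,\ z\in V,
\]
where $U$ is nondecreasing in its first argument. In particular, a zero set within bounded distance of a line is a solid of revolution.
\end{itemize}
\end{m-thm}

The three parts are Theorems \ref{thm:convex}, \ref{thm:ball} and \ref{thm:cyl} below.

For compact $K$, radial symmetry goes back to Reichel \cite{Reichel} and Sirakov \cite{Sirakov}, see also \cite{KLT}. In the plane there are classification theorems of Khavinson, Lundberg and Teodorescu \cite{KLT} and of Traizet \cite{Traizet}, based on complex analysis. For $n\ge3$ and unbounded $K$, recent progress has come from the second variation. Stable solutions are one-dimensional for $n\le6$ \cite{CFFS,FS,LZ}, and solutions of finite Morse index in $\R^3$ are axially symmetric \cite{FFS}; see the survey \cite{FR}. These results do not apply here, since already the exterior of a cylinder in $\R^3$ has infinite index. To our knowledge, all three parts of the Main Theorem are new for $n\ge 3$ and unbounded $K$. In (c) one cannot conclude that $K$ is a straight cylinder, because of the periodic examples of Minlend, Weth and Wu \cite{MWW}.

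Parts (b) and (c) are modelled on the theorems of Meeks \cite{Meeks} and of Korevaar, Kusner and Solomon \cite{KKS} on embedded surfaces of constant mean curvature. This analogy has been pursued for other overdetermined problems by Ros and Sicbaldi \cite{RS}. The difficulty in (c) is that, when planes are moved as in \cite{Serrin}, the first contact may occur at infinity, where we have no curvature bounds. In \cite{KKS} each end is treated separately with tilted planes. Here the ends interact through the harmonic function, and we use an integral argument instead. It borrows three ideas: the midpoint function of \cite{KKS}, the fact that the Dirichlet integral decreases when the midpoints of the chords of the level sets are brought together, which underlies Brock's continuous Steiner symmetrization \cite{Brock}, and the cut-off argument of the Liouville theorems in \cite{BCN,Moschini}.

Here is the plan of the paper. In Section \ref{sec:2} we find the behaviour at infinity of a solution whose zero set lies in a half-space. In Section \ref{sec:3} we introduce the midpoint function and a vector $Z$ that measures the failure of symmetry.

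Section \ref{sec:4} is the core of the proof. There we build a monotone subharmonic function from the reflections of $u$, and use it to bound $Z$ by a flux, see \eqref{eq:flux}. In Section \ref{sec:5} we deal with monotone solutions by means of the stability inequality.

The Main Theorem is proved in Section \ref{sec:6}. In Section \ref{sec:7} we apply it to zero sets with finitely many cylindrical ends, and say what remains open.

\subsection*{Notation}
Once a unit vector $e$ is fixed we write $x=(y,\xi)\in\R\times\R^{n-1}$ with $y=x\cdot e$, and $y_\pm=\max\{\pm y,0\}$. For a vector $q$ we denote by $q_\xi$ its component orthogonal to $e$ and by $\overline q=q-2(q\cdot e)e$ its mirror image. We put $u^\lambda(y,\xi)=u(2\lambda-y,\xi)$. The unit normal of $\Gamma$ pointing into $\Om$ is $\nu=\na u$, and $\Hm^{n-1}$ is the Hausdorff measure. For a Lipschitz function $v\ge0$ we set
\[
X[v]=\big(|\na v|^2+\chi_{\{v>0\}}\big)e-2v_y\na v .
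\]

\section{Behaviour at infinity}\label{sec:2}

The first lemma is standard.

\begin{lemma}\label{lem:lip}
The function $u$ is Lipschitz and subharmonic in $\R^n$. The measure $\mu=\Delta u$ is the restriction of $\Hm^{n-1}$ to $\Gamma$, and
\begin{equation}\label{eq:mu}
\mu(B_r(x))\le C(n)r^{n-1}\qquad\text{for all }x\in\R^n,\ r>0 .
\end{equation}
Moreover $\dv X[u]=0$ in the sense of distributions in $\R^n$.
\end{lemma}

\begin{proof}
Let $x\in\Om$ and $d=\dist(x,K)$. By Harnack's inequality $u\ge u(x)/C$ in $B_{d/2}(x)$. Comparison with a radial harmonic function in $B_d(x)\setminus B_{d/2}(x)$ gives $1=|\na u|\ge u(x)/(Cd)$ at a point of $\Gamma\cap \p B_d(x)$. Hence $|\na u(x)|\le nu(x)/d\le C(n)$. The formula for $\mu$ is Green's identity, and \eqref{eq:mu} follows on testing it with a cut-off function. Finally $\dv X[u]=-2u_y\Delta u=0$ in $\Om$, and the trace of $X[u]\cdot\nu$ on $\Gamma$ is $2e\cdot\nu-2u_y=0$.
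\end{proof}

We use the Phragm\'en--Lindel\"of principle in this form: a continuous subharmonic function $v$ in a half-space, with $v\le 0$ on the boundary and $v_+=o(|x|)$, is nonpositive. We also need a simple case of the theorem of Ahlfors and Heins \cite{AH}.

\begin{lemma}\label{lem:AH}
Let $v\ge0$ be Lipschitz and superharmonic in $\{y>0\}$, with $\inf v/y=0$. Then $v=o(|x|)$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Otherwise, since $v$ is Lipschitz, there are $\e>0$, $R_j\to\infty$ and points $z_j$ with $|z_j|\le R_j$ and $z_j\cdot e\ge2\e R_j$ such that $v\ge\e R_j$ in $B_{\e R_j}(z_j)$. Let $G$ be the Green function of the half-space. By the minimum principle $v\ge C^{-1}R_j^{n-1}G(\cdot,z_j)$ outside this ball. For fixed $x$ and large $j$ we have $G(x,z_j)\ge C^{-1}yR_j^{1-n}$. The constants depend only on $n$ and $\e$. Hence $\inf v/y>0$, a contradiction.
\end{proof}

From now until the end of Section \ref{sec:5} we assume that
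\begin{equation}\label{eq:half}
K\subset\{y>0\}.
\end{equation}

\begin{prop}\label{prop:start}
There are $\alpha\ge0$ and $\beta\in\{0,\alpha\}$ such that
\begin{equation}\label{eq:asymp}
u(x)=\alpha y_-+\beta y_++o(|x|)\qquad\text{as }|x|\to\infty .
\end{equation}
Furthermore,
\begin{equation}\label{eq:start}
u(y,\xi)\ge u(y',\xi)\qquad\text{whenever }y\le y'\text{ and }y+y'\le0 .
\end{equation}
\end{prop}

\begin{proof}
For $y>0$ let $\alpha=\inf u(-y,\xi)/y$ and $h=u(-y,\xi)-\alpha y$. Then $h$ is nonnegative, Lipschitz and harmonic, so $h=o(|x|)$ by Lemma \ref{lem:AH}. Since $h=u$ on $\{y=0\}$, the number $\beta=\sup_{y>0}(u-h)/y$ is finite. Applying Lemma \ref{lem:AH} to $\beta y+h-u$ we get \eqref{eq:asymp}, and $\beta\ge0$ because $u\ge0$.

Suppose that $\beta>0$. For large $R$ the function $u_R=u(R\,\cdot)/R$ is positive, hence harmonic, near any given compact subset of $\{y\ne0\}$. Therefore $X[u_R]$ converges boundedly to $(1-\alpha^2)e$ in $\{y<0\}$ and to $(1-\beta^2)e$ in $\{y>0\}$. The limit is divergence free, so $\beta=\alpha$.

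Now let $\lambda\le0$. In $\{y<\lambda\}$ the function $u^\lambda-u$ is subharmonic and equals $(\beta-\alpha)|y|+o(|x|)$. It vanishes on $\{y=\lambda\}$. As $\beta\le\alpha$, it is nonpositive. This is \eqref{eq:start}.
\end{proof}

\section{The midpoint function}\label{sec:3}

\begin{defn}
Let $\A$ be the set of points $x=(y,\xi)\in\Om$ for which there is a point $x^*=(y^*,\xi)$ with $y^*>y$ such that
\[
u(x^*)=u(x),\qquad u(\cdot,\xi)<u(x)\ \text{ on }(y,y^*),\qquad u_y(x)<0<u_y(x^*).
\]
For $x\in\A$ we put
\[
c(x)=\frac{y+y^*}2,\qquad Z(x)=\overline{\na u(x^*)}-\na u(x).
\]
\end{defn}

The point $x^*$ is unique. The segment from $x$ to $x^*$ is allowed to cross $K$.

\begin{lemma}\label{lem:mid}
\begin{itemize}
\item[(i)] The set $\A$ is open, $c$ is smooth and nonnegative on $\A$, and
\begin{equation}\label{eq:Z}
Z(x)=-2u_y(x^*)\na c(x).
\end{equation}
\item[(ii)] Let $t>0$ be a regular value of $f=u(\cdot,\xi)$. Then each component of $\{f<t\}$ is $\R$, a half-line $(a,\infty)$, or a bounded interval $(a,b)$. In the last case $(a,\xi)\in\A$ and $(a,\xi)^*=(b,\xi)$. The set $\{f=t\}\cap(-\infty,\lambda]$ is finite for every $\lambda$.
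\end{itemize}
\end{lemma}

\begin{proof}
Near a point of $\A$ the equation $u(y^*,\xi)=u(y,\xi)$ determines $y^*$ smoothly, by the implicit function theorem. The strict inequality between $y$ and $y^*$ persists, near the endpoints by the signs of $u_y$ and elsewhere by continuity. So $\A$ is open and $c$ is smooth. Differentiating $u(2c(x)-y,\xi)=u(x)$ gives \eqref{eq:Z}. If $c(x)<0$, then \eqref{eq:start} would fail for $y'$ slightly larger than $y^*$.

By \eqref{eq:start}, if $f<t$ near $-\infty$ then $f<t$ everywhere. This leaves the three listed types of components. Also $f$ is nonincreasing on $(-\infty,0]$, so the closed discrete set $\{f=t\}$ has at most one point there.
\end{proof}

Note that $f$ is smooth where it is positive. By Sard's theorem, (ii) applies to almost every $t>0$.

\begin{prop}\label{prop:alt}
Suppose that $Z=0$ at every point of $\A$. Then either $u_y\le0$ in $\Om$, or there is $\lambda\in\R$ such that
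\begin{equation}\label{eq:sym}
u=u^\lambda\quad\text{in }\R^n,\qquad u_y\le0\quad\text{in }\Om\cap\{y<\lambda\}.
\end{equation}
\end{prop}

\begin{proof}
We first observe that if $u_y>0$ at a point of $\Om\cap\{y<\lambda\}$, then $c<\lambda$ somewhere in $\A$. Indeed, after moving that point $(y,\xi)$ slightly in the direction $e$, we may assume that $t=u(y,\xi)$ is a regular value of $u(\cdot,\xi)$. Then $y$ is the right endpoint of a component of $\{u(\cdot,\xi)<t\}$, and Lemma \ref{lem:mid}(ii) applies. In particular $u_y\le0$ in $\Om$ if $\A$ is empty.

Let $x_0\in\A$ and $\lambda=c(x_0)$. By \eqref{eq:Z}, $c$ is locally constant, so $u=u^\lambda$ near $x_0$. Let $O$ be the component of $\{u>0\}\cap\{u^\lambda>0\}$ that contains $x_0$. By analyticity $u=u^\lambda$ in $O$. At a point of $\p O$ one of the two functions vanishes, hence both do. As $\Om$ is connected, $O=\{u>0\}=\{u^\lambda>0\}$, and $u=u^\lambda$ in $\R^n$.

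This can happen for only one value of $\lambda$, since otherwise $K$ would be periodic in $y$, against \eqref{eq:half}. Therefore $c\equiv\lambda$ on $\A$, and the first observation gives \eqref{eq:sym}.
\end{proof}

\section{The flux inequality}\label{sec:4}

\subsection{The reflected envelope}
Fix $\lambda\in\R$. For $y\le\lambda$ define
\[
M(x)=M_\lambda(x)=\max\{u(y',\xi):\ y\le y'\le2\lambda-y\}.
\]
We say that $\hat x=(\hat y,\xi)$ is a \emph{maximizer} for $x$ if the maximum is attained at $\hat y$.

\begin{lemma}\label{lem:M}
The function $M$ is Lipschitz, nonincreasing in $y$, and subharmonic in $\{y<\lambda\}$. It satisfies $M\ge u$, with equality on $\{y=\lambda\}$. If $M$ is positive and differentiable at a point $x$ with $y<\lambda$, and $\hat x$ is any maximizer for $x$, then
\begin{equation}\label{eq:gradM}
\na M(x)=\na u(\hat x)\quad\text{if }\hat y=y,\qquad \na M(x)=\overline{\na u(\hat x)}\quad\text{if }\hat y>y.
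\end{equation}
\end{lemma}

\begin{proof}
We have $M(x)=\max_{|\theta|\le1}u(\lambda+\theta(\lambda-y),\xi)$, so $M$ is Lipschitz. It is nonincreasing in $y$ because the interval $[y,2\lambda-y]$ shrinks as $y$ grows.

Let $\hat x$ be a maximizer for $x_0=(y_0,\xi_0)$. If $\hat y=y_0$, then $u$ touches $M$ from below at $x_0$. If $\hat y>y_0$, put $\tau=(y_0+\hat y)/2\in(y_0,\lambda]$. For $y<\tau$ we have $y\le2\tau-y\le2\lambda-y$, so $u^\tau$ touches $M$ from below at $x_0$. This proves \eqref{eq:gradM}. Since $u$ and $u^\tau$ are subharmonic, it also gives the mean value inequality for $M$ on small spheres about $x_0$.
\end{proof}

\subsection{The inequality}
Let $N_\lambda=\{x\in\A:\ c(x)=\lambda,\ Z(x)\neq0\}$. By \eqref{eq:Z} this is a smooth hypersurface in $\{y<\lambda\}$, possibly empty.

\begin{thm}\label{thm:flux}
For every $\lambda\in\R$ and every compactly supported Lipschitz function $\zeta\ge0$ on $\R^n$,
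\begin{equation}\label{eq:flux}
\int_{N_\lambda}\zeta\,|Z|\,u_y(x^*)\,d\Hm^{n-1}\le\int_{\{y<\lambda\}}\big(X[u]-X[M_\lambda]\big)\cdot\na\zeta\,dx .
\end{equation}
\end{thm}

Note that $\zeta$ need not vanish on $\{y=\lambda\}$ or on $\Gamma$.

\begin{proof}
For $\delta>0$ let $g$ be smooth and nondecreasing, with $g=0$ on $(-\infty,\delta]$ and $g=1$ on $[2\delta,\infty)$. Put
\[
X_\delta[v]=g(v)\big((|\na v|^2+1)e-2v_y\na v\big),\qquad E_\delta[v]=g'(v)\,v_y\,(1-|\na v|^2).
\]
For smooth $v$ a direct computation gives
\begin{equation}\label{eq:div}
\dv X_\delta[v]-E_\delta[v]=-2g(v)\,v_y\,\Delta v .
\end{equation}
In particular $X_\delta[u]$ is smooth in $\R^n$ and $\dv X_\delta[u]=E_\delta[u]$.

\emph{Step 1.} The mollifications of $M$ are subharmonic and nonincreasing in $y$, so for them the right hand side of \eqref{eq:div} is nonnegative. They converge to $M$ locally uniformly, and their gradients converge boundedly almost everywhere. Hence
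\[
D=\dv X_\delta[M]-E_\delta[M]
\]
is a nonnegative distribution in $\{y<\lambda\}$, that is, a Radon measure.

\emph{Step 2.} We compute $D$ near a point $x_0\in N_\lambda$. By the definition of $\A$, for $x$ close to $x_0$ the maximum defining $M(x)$ is attained at an endpoint. So $M=\max\{u,u^\lambda\}$ near $x_0$, where both functions are positive and harmonic. They agree exactly on $N_\lambda$, and there $\na u^\lambda=\na u+Z$. By \eqref{eq:div}, near $x_0$ the measure $D$ is carried by $N_\lambda$, and its density is the jump of the normal component of $X_\delta[M]$. The normal $\omega=Z/|Z|$ points into $\{u^\lambda>u\}$, so this jump is
\begin{align*}
\big(X_\delta[u^\lambda]-X_\delta[u]\big)\cdot\omega
&=g(u)\Big[\big(2|Z|u_\omega+|Z|^2\big)\omega\cdot e-2\big(u_y+|Z|\,\omega\cdot e\big)\big(u_\omega+|Z|\big)+2u_yu_\omega\Big]\\
&=-g(u)\,|Z|\,(u_y+u^\lambda_y)=g(u)\,|Z|\,\big(|u_y(x)|+u_y(x^*)\big).
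\end{align*}
Together with Step 1 this shows that
\begin{equation}\label{eq:D}
D\ge g(u)\,|Z|\,u_y(x^*)\,\Hm^{n-1}|_{N_\lambda}\qquad\text{in }\{y<\lambda\}.
\end{equation}

\emph{Step 3.} Let $\theta_\e(y)$ be equal to $1$ for $y\le\lambda-2\e$, to $0$ for $y\ge\lambda-\e$, and linear in between. Then
\[
\int\zeta\theta_\e\,dD=\int\big(X_\delta[u]-X_\delta[M]\big)\cdot\na(\zeta\theta_\e)+\int\big(E_\delta[u]-E_\delta[M]\big)\zeta\theta_\e .
\]
The quantity $X_\delta[v]\cdot e=g(v)(1+|\na_\xi v|^2-v_y^2)$ does not depend on the sign of $v_y$. Thus, by \eqref{eq:gradM}, $X_\delta[M](x)\cdot e=X_\delta[u](\hat x)\cdot e$ for almost every $x$. On the support of $\theta_\e'$ we have $|\hat x-x|\le4\e$. Since $X_\delta[u]$ is continuous, the term containing $\theta_\e'$ tends to zero with $\e$. Using \eqref{eq:D} we obtain
\begin{equation}\label{eq:delta}
\int_{N_\lambda}\zeta g(u)|Z|\,u_y(x^*)\,d\Hm^{n-1}\le\int_{\{y<\lambda\}}\big(X_\delta[u]-X_\delta[M]\big)\cdot\na\zeta+\int_{\{y<\lambda\}}\big(|E_\delta[u]|+|E_\delta[M]|\big)\zeta .
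\end{equation}

\emph{Step 4.} It remains to let $\delta\to0$, and here the Bernoulli condition enters. Let $Q$ be a compact set that contains $\operatorname{supp}\zeta$ and the maximizers of all points of $\operatorname{supp}\zeta\cap\{y\le\lambda\}$. Then
\[
\kappa(\delta)=\sup\big\{\big|1-|\na u(x)|^2\big|:\ x\in Q,\ 0<u(x)\le2\delta\big\}\longrightarrow0\qquad\text{as }\delta\to0 .
\]
By \eqref{eq:gradM}, $|E_\delta[M]|\le\kappa(\delta)g'(M)|M_y|$ almost everywhere on the support of $\zeta$. As $M$ is monotone in $y$, we have $\int g'(M)|M_y|\,dy\le1$ for each $\xi$. Hence $\int|E_\delta[M]|\zeta\le C\kappa(\delta)$. For small $\delta$ we have $|\na u|\ge1/2$ wherever $\zeta g'(u)\ne0$, and so
\[
\int_{\R^n}|E_\delta[u]|\zeta\le2\kappa(\delta)\int_{\R^n} g'(u)|\na u|^2\zeta=-2\kappa(\delta)\int_{\R^n} g(u)\na u\cdot\na\zeta\le C\kappa(\delta).
\]
Finally $X_\delta[v]\to X[v]$ boundedly almost everywhere for $v=u$ and $v=M$. Now \eqref{eq:flux} follows from \eqref{eq:delta} and Fatou's lemma.
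\end{proof}

\subsection{The horizontal flux}
The component of the flux orthogonal to $e$ can itself be written in terms of $Z$. This will turn \eqref{eq:flux} into a Caccioppoli inequality.

\begin{lemma}\label{lem:hor}
Suppose that $|\na u|\le C/|y|$ for large $|y|$. Then $|\na M_\lambda|\le C/|y|$ almost everywhere for large negative $y$, and for almost every $\xi$
\begin{equation}\label{eq:hor}
\int_{-\infty}^\lambda\big(X[u]-X[M_\lambda]\big)_\xi\,dy=-2\int_{\{y\,:\,(y,\xi)\in\A,\ c(y,\xi)<\lambda\}}|u_y|\,Z_\xi\,dy .
\end{equation}
\end{lemma}

\begin{proof}
If $y<\min\{0,\lambda\}$ then, by \eqref{eq:start}, there is a maximizer with $\hat y=y$ or with $\hat y\ge-y$. So the decay of $\na M$ follows from \eqref{eq:gradM}. In particular the two terms in
\[
\tfrac12\big(X[u]-X[M]\big)_\xi=-u_y\na_\xi u+M_y\na_\xi M
\]
are separately integrable in $y$.

Fix $\xi$ such that $u$ and $M$ are differentiable at $(y,\xi)$ for almost every $y<\lambda$. Put $f=u(\cdot,\xi)$ and $q(y)=\na_\xi u(y,\xi)$. By the area formula in one variable, half of the left hand side of \eqref{eq:hor} equals $\int_0^\infty(I_1(t)-I_2(t))\,dt$, where
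\[
I_1(t)=-\sum_{y<\lambda,\ f(y)=t}\operatorname{sign}(f'(y))\,q(y),\qquad I_2(t)=\sum_{y<\lambda,\ M(y,\xi)=t}\na_\xi M(y,\xi).
\]
Almost every $t>0$ has the following properties. It is a regular value of $f$ different from $f(\lambda)$, it is taken at most once by the monotone function $M(\cdot,\xi)$, and $M$ is differentiable at the point where it is taken. The last property holds because a Lipschitz function of one variable maps null sets to null sets. Fix such a $t$. We go through the components $(a,b)$ of $\{f<t\}$ with $a<\lambda$, as listed in Lemma \ref{lem:mid}(ii).

A component with $b<\lambda$ contributes $q(a)-q(b)$ to $I_1$. If no component contains $\lambda$, then $M(\cdot,\xi)\ge f(\lambda)>t$ and $I_2=0$. If $\{f<t\}=\R$, then $I_1=I_2=0$. There remains a component with $-\infty<a<\lambda<b\le\infty$. It contributes $q(a)$ to $I_1$. In this case $M(y,\xi)<t$ if and only if $[y,2\lambda-y]\subset(a,b)$, so $M(\cdot,\xi)$ takes the value $t$ at $\max\{a,2\lambda-b\}$. If $a+b\ge2\lambda$, then $(a,\xi)$ is a maximizer for this point, and $I_2=q(a)$ by \eqref{eq:gradM}. If $a+b<2\lambda$, then $(b,\xi)$ is a maximizer and $I_2=q(b)$. In every case
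\[
I_1(t)-I_2(t)=\sum_{a+b<2\lambda}\big(q(a)-q(b)\big)=-\sum_{a+b<2\lambda}Z_\xi(a,\xi),
\]
where the sums run over the bounded components. A second use of the area formula gives \eqref{eq:hor}.
\end{proof}

\section{Stability of monotone solutions}\label{sec:5}

We now treat the first alternative of Proposition \ref{prop:alt}. Let $H=-u_{\nu\nu}$ be the mean curvature of $\Gamma$. Following \cite{CJK}, a solution of \eqref{eq:main} is called \emph{stable} if
\begin{equation}\label{eq:stab}
\int_\Gamma H\phi^2\,d\Hm^{n-1}\le\int_\Om|\na\phi|^2\qquad\text{for all }\phi\in C_0^\infty(\R^n).
\end{equation}
We quote two results.
\begin{itemize}
\item (Kamburov and Wang \cite{KW}.) If a classical solution in $\R^n$ is stable, then $\sup_{B_r(p)}u\ge \e_n r$ for all $p\in\Gamma$ and $r>0$, with a dimensional constant $\e_n>0$.
\item (Weiss \cite{Weiss}.) For $p\in\Gamma$ the function
\[
\Phi(r)=r^{-n}\int_{B_r(p)}\big(|\na u|^2+\chi_{\{u>0\}}\big)-r^{-n-1}\int_{\p B_r(p)}u^2
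\]
is nondecreasing. If it is constant, then $u$ is homogeneous of degree one about $p$.
\end{itemize}

\begin{prop}\label{prop:mono}
If \eqref{eq:half} holds and $u_y\le0$ in $\Om$, then $K$ is a half-space.
\end{prop}

\begin{proof}
The harmonic function $v=-u_y\ge0$ is not identically zero, by \eqref{eq:half}. So $v>0$ in $\Om$. Differentiating $|\na u|^2=1$ along $\Gamma$ gives $D^2u\,\nu=u_{\nu\nu}\nu$, whence $v_\nu=-Hv$ on $\Gamma$. By Hopf's lemma $v>0$ on $\Gamma$ as well. Therefore
\[
\int_\Gamma H\phi^2=-\int_\Gamma\frac{\phi^2}v\,v_\nu=\int_\Om\na\Big(\frac{\phi^2}v\Big)\cdot\na v\le\int_\Om|\na\phi|^2,
\]
and $u$ is stable.

By monotonicity $\beta=0$ in \eqref{eq:asymp}, so $u=o(|x|)$ in $\{y>0\}$. Let $0<\e<1$. By the theorem of Kamburov and Wang, for large $R$ the connected set $\{y\ge\e|x|,\ |x|\ge R\}$ does not meet $\Gamma$. It does meet $K$, because $K$ contains a ray with direction $e$. Hence it is contained in $K$.

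Fix $p\in\Gamma$ and let $u_r=u(p+r\,\cdot)/r$. We have shown that, as $r\to\infty$, $u_r\to\alpha y_-$ locally uniformly and $\chi_{\{u_r>0\}}\to\chi_{\{y<0\}}$ almost everywhere. Then also $\na u_r\to\na(\alpha y_-)$ boundedly almost everywhere. Since $\int_{\p B_1}y_-^2=|B_1|/2$, we get $\Phi(\infty)=|B_1|/2$. As $\Gamma$ is smooth at $p$, we have $\Phi(0+)=|B_1|/2$ too. So $\Om$ is a cone with vertex $p$. Being smooth at its vertex, it is a half-space.
\end{proof}

\section{Proof of the main theorem}\label{sec:6}

Let us call a unit vector $e$ a \emph{direction of symmetry} if \eqref{eq:sym} holds for some $\lambda$.

\begin{lemma}\label{lem:radial}
Suppose that $K$ is within bounded distance of a subspace $V\ne\R^n$, and that every unit vector of $V^\perp$ is a direction of symmetry. Then, after a translation, $u(x'+z)=U(|x'|,z)$ for $x'\in V^\perp$ and $z\in V$, with $U$ nondecreasing in the first argument.
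\end{lemma}

\begin{proof}
The projection of $K$ to $V^\perp$ is bounded. Put the origin at the center of the smallest closed ball of $V^\perp$ that contains it. Each of the reflections preserves this ball, so all the planes of symmetry pass through the origin. These reflections generate the orthogonal group of $V^\perp$. The monotonicity comes from \eqref{eq:sym}.
\end{proof}

\subsection{Zero sets with compact caps}
We begin with part (b).

\begin{thm}\label{thm:ball}
If $K\cap\{x\cdot e\le\lambda\}$ is compact for every $\lambda$, then $K$ is a ball.
\end{thm}

\begin{proof}
After a translation \eqref{eq:half} holds. Fix $\lambda$, and in this proof let $B_R$ be the ball of radius $R$ about $x_\lambda=(\lambda,0)$. Choose $\rho$ with $K\cap\{y\le\lambda\}\subset B_\rho$, and let $W=M_\lambda-u$. By Lemma \ref{lem:M}, $W$ is subharmonic in $\{y<\lambda\}\setminus K$ and $0\le W\le L(\lambda-y)$ for some $L$. By \eqref{eq:asymp} and $\beta\le\alpha$ we also have $W=o(|x|)$.

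The harmonic function $h=L\rho^n(\lambda-y)|x-x_\lambda|^{-n}$ satisfies $h\ge W$ on $\p B_\rho\cap\{y<\lambda\}$. So the function equal to $(W-h)_+$ outside $B_\rho$ and to zero in $B_\rho$ is subharmonic in $\{y<\lambda\}$. By the Phragm\'en--Lindel\"of principle it vanishes. Thus $W\le C|x-x_\lambda|^{1-n}$ outside $B_\rho$.

Extended by zero to $\{y\ge\lambda\}$, $W$ is a nonnegative subharmonic function outside $\overline{B_\rho}$. For $R>4\rho$ the Caccioppoli inequality gives
\[
\int_{B_{2R}\setminus B_R}|\na W|^2\le CR^{-n},\qquad\text{hence}\qquad\int_{B_{2R}\setminus B_R}|\na W|\le C .
\]
In $\{y<\lambda\}\setminus B_\rho$ we have $M_\lambda\ge u>0$, so $|X[u]-X[M_\lambda]|\le C|\na W|$ there. Take $\zeta$ in \eqref{eq:flux} with $\zeta=1$ in $B_R$, $\zeta=0$ outside $B_{2R}$ and $|\na\zeta|\le1/R$. The right hand side is at most $C/R$. Letting $R\to\infty$, we see that the smooth hypersurface $N_\lambda$, on which the integrand is positive, must be empty.

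Since $\lambda$ was arbitrary, $Z=0$ on $\A$. A half-space does not satisfy the hypothesis of the theorem, as $n\ge2$. So $e$ is a direction of symmetry, by Propositions \ref{prop:alt} and \ref{prop:mono}. Then $K$ is the union of a compact set and its mirror image, and is compact. Now the argument applies to every unit vector, and Lemma \ref{lem:radial} with $V=\{0\}$ finishes the proof.
\end{proof}

\subsection{Convex zero sets}
Next we deduce part (a).

\begin{thm}\label{thm:convex}
If $K$ is convex, then it is a half-space or is congruent to $\overline{B^k_r}\times\R^{n-k}$ with $2\le k\le n$.
\end{thm}

\begin{proof}
After a rotation $K=K'\times\R^{n-k}$, where $k\ge1$ and $K'\subset\R^k$ is closed, convex and contains no line. For $z\in\{0\}\times\R^{n-k}$, the function $u(\cdot+z)-u$ is harmonic in $\Om$ and has zero Cauchy data on $\Gamma$, so it vanishes. Thus $u$ is a solution of \eqref{eq:main} in $\R^k$ with zero set $K'$.

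If $k=1$, then $K'$ is a half-line because $\Om$ is connected. Let $k\ge2$. The recession cone of $K'$ contains no line, so there is a unit vector $e$ with $e\cdot v>0$ for all nonzero $v$ in this cone. The closed convex sets $K'\cap\{x\cdot e\le\lambda\}$ then contain no ray, and hence are compact. By Theorem \ref{thm:ball}, $K'$ is a ball.
\end{proof}

\subsection{Zero sets near a subspace}
Finally we prove part (c). Recall that $n\ge3$ and $m=\min\{2,n-2\}$.

\begin{lemma}\label{lem:energy}
Suppose that $K\subset\{0<y<L\}$ and that \eqref{eq:growth} holds. Then $|\na u|\le C/|y|$ for large $|y|$, and for large $R$
\begin{equation}\label{eq:energy}
\int_{\{|\xi|<R\}}|\na u|^2\,dx\le CR^2\log R .
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
F(x)=\frac1{\Hm^{n-1}(\p B_1)}\int\frac{x-z}{|x-z|^n}\,d\mu(z).
\]
By \eqref{eq:growth} and $m\le n-2$, the integrals of $|F|$ over unit balls are uniformly bounded. Also $\Delta F=\na\mu$. So $\na u-F$ is harmonic and bounded, hence equal to a constant vector $q$. A dyadic decomposition gives
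\begin{equation}\label{eq:decay}
|F(x)|\le C|y|^{m+1-n}\le C/|y|\qquad\text{for large }|y| .
\end{equation}
Therefore $u(Rx)/R\to q\cdot x$ as $R\to\infty$. As $u\ge0$, we get $q=0$ and $\na u=F$.

By \eqref{eq:decay}, the region $|y|\ge R$ contributes at most $CR^{2m+2-n}\le CR^m$ to \eqref{eq:energy}. The rest of the cylinder lies in $B_{2R}$. Write $F=F_1+F_2$, where $F_1$ is generated by $\mu_1=\mu|_{B_{4R}}$. In $B_{2R}$ we have $|F_2|\le CR^{m+1-n}$, which again contributes at most $CR^m$. Finally,
\[
\int_{\R^n}|F_1|^2=C(n)\iint\frac{d\mu_1(x)\,d\mu_1(z)}{|x-z|^{n-2}}\le C\mu(B_{4R})\log R\le CR^m\log R,
\]
where we used \eqref{eq:mu} for $|x-z|\le1$ and \eqref{eq:growth} for $1\le|x-z|\le8R$. Since $m\le2$, the lemma follows.
\end{proof}

\begin{thm}\label{thm:cyl}
Let $K$ be within bounded distance of a subspace $V\ne\R^n$, and assume $\dim V\le m$ or \eqref{eq:growth}. Then the conclusion of Lemma \ref{lem:radial} holds.
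\end{thm}

\begin{proof}
If $\dim V\le m$, then for $R\ge1$ the set $\Gamma\cap B_R(x)$ is covered by $CR^m$ unit balls, and \eqref{eq:growth} follows from \eqref{eq:mu}. So \eqref{eq:growth} holds in both cases. Let $e\in V^\perp$ be a unit vector. We must show that it is a direction of symmetry. After a translation $K\subset\{0<y<L\}$, so Lemmas \ref{lem:energy} and \ref{lem:hor} apply.

Let $\eta=\eta(\xi)\ge0$ be Lipschitz with compact support. We may take $\zeta=\eta^2$ in \eqref{eq:flux}. Indeed, $|X[u]-X[M_\lambda]|\le C/y^2$ for large negative $y$, so an additional cut-off in $y$ can be removed. With \eqref{eq:hor} we obtain, for every $\lambda$,
\[
\int_{N_\lambda}\eta^2|Z|\,u_y(x^*)\,d\Hm^{n-1}\le4\int_{\A\cap\{c<\lambda\}}\eta\,|\na\eta|\,|u_y|\,|Z|\,dx .
\]
Multiply by $\exp(-\lambda)$ and integrate over $\lambda\in\R$. On the left we use the coarea formula for $c$, recalling that $u_y(x^*)|\na c|=|Z|/2$ by \eqref{eq:Z}. On the right we use Fubini's theorem. The result is
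\[
\frac12\int_\A\exp(-c)\,|Z|^2\eta^2\le4\int_\A\exp(-c)\,\eta\,|\na\eta|\,|u_y|\,|Z| .
\]
The left hand side is finite. Indeed, $Z$ is bounded, and $c\ge0$ means that $y^*\ge-y$, so that $|Z|\le C/|y|$ for large $|y|$ of either sign. By the Cauchy--Schwarz inequality and $c\ge0$,
\begin{equation}\label{eq:cacc}
\int_\A\exp(-c)\,|Z|^2\eta^2\le64\int_{\R^n}|\na u|^2|\na\eta|^2 .
\end{equation}

For large $T$ put $R_1=\exp(\exp T)$ and $R_2=\exp(\exp 2T)$, and choose
\[
\eta(\xi)=
\begin{cases}
1&\text{if }|\xi|\le R_1,\\
2-T^{-1}\log\log|\xi|&\text{if }R_1<|\xi|<R_2,\\
0&\text{if }|\xi|\ge R_2 .
\end{cases}
\]
By \eqref{eq:energy}, the region $2^{j}\le|\xi|\le2^{j+1}$ contributes at most $C/(T^2j)$ to the right hand side of \eqref{eq:cacc}. The sum over those $j$ with $R_1/2\le 2^j\le R_2$ is at most $C/T$. Letting $T\to\infty$ we conclude that $Z=0$ on $\A$.

The inequality $u_y\le0$ cannot hold everywhere in $\Om$, because $u$ vanishes on $K$ and is positive in $\{y\ge L\}$. By Proposition \ref{prop:alt}, $e$ is a direction of symmetry.
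\end{proof}

\section{Zero sets with cylindrical ends}\label{sec:7}

Parts (b) and (c) together give the counterpart of the description in \cite{Meeks,KKS} of constant mean curvature surfaces with one, two or three ends.

\begin{cor}
Let $n\ge3$. Suppose that $K$ is unbounded and lies within bounded distance of the union of $N$ rays with unit directions $v_1,\dots,v_N$. Let $V$ be the span of these vectors. Then $0$ belongs to their convex hull, and if $V\ne\R^n$ the conclusion of Lemma \ref{lem:radial} holds. In particular:
\begin{itemize}
\item[(i)] $N=1$ is impossible;
\item[(ii)] if $N=2$, then $K$ is a solid of revolution;
\item[(iii)] if $N=3$, then $K$ lies within bounded distance of a two-dimensional plane and is symmetric about every hyperplane containing that plane.
\end{itemize}
\end{cor}

\begin{proof}
If $0$ is not in the convex hull, then there is a unit vector $e$ with $e\cdot v_i>0$ for all $i$. By Theorem \ref{thm:ball}, $K$ is a ball, a contradiction. The set $K$ is within bounded distance of $V$. For $R\ge1$ the set $\Gamma\cap B_R(x)$ is covered by $CR$ unit balls, so \eqref{eq:mu} gives \eqref{eq:growth}, and Theorem \ref{thm:cyl} applies. Statements (i)--(iii) follow because the vectors $v_i$ are linearly dependent, so that $\dim V\le N-1$.
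\end{proof}

\begin{remark}
If $u$ is bounded, then testing $\Delta u=\mu$ with a cut-off function gives $\mu(B_R(x))\le CR^{n-2}$. Hence in $\R^3$ and $\R^4$ every bounded solution whose zero set lies in a slab has a hyperplane of symmetry.
\end{remark}

\begin{remark}
We have not removed the condition \eqref{eq:growth} when $\dim V>m$. In particular, we do not know whether every solution in $\R^3$ with zero set in a slab has a plane of symmetry.
\end{remark}

\end{document}
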